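\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{satz}{Theorem}
\newtheorem*{satzp}{Theorem $\mathbf{1'}$}
\newtheorem*{abs}{Theorem (Alesker--Bernig--Schuster \cite{ABS})}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{koro}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}^n}
\newcommand{\Val}{\mathbf{Val}}
\newcommand{\SO}{\mathrm{SO}(n)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\begin{document}

\begin{center}
{\large\bf Translation Invariant Valuations\\ with Values in Unitary Representations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize\noindent{\bf Abstract.}
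The Hadwiger type theorem of Alesker, Bernig and Schuster is extended from finite dimensional to arbitrary unitary representations of $\SO$. In every degree, a formal series of irreducible equivariant valuations is shown to define a continuous valuation precisely when it converges at one half-ball. This rests on an $L^2$ inequality which is uniform over all $\SO$ types and all convex bodies, and which fails in $L^p$ for every $p\neq2$. As applications, the positive definite rigid motion invariant homogeneous bivaluations are classified and the optimal bound for the harmonic components of area measures is obtained.
\end{quote}

\section{Introduction and statement of main results}

Let $n\geq3$ and let $\K$ be the space of convex bodies in $\R^n$. A map $\Phi$ from $\K$ to a complex vector space is a \emph{valuation} if
\[\Phi(K\cup L)+\Phi(K\cap L)=\Phi(K)+\Phi(L)\]
for all $K,L\in\K$ with convex union. It has \emph{degree} $i$ if $\Phi(tK)=t^i\Phi(K)$ for $t>0$. If $\SO$ acts on the target and $\Phi(\vartheta K)=\vartheta\Phi(K)$, then $\Phi$ is \emph{equivariant}. The continuous translation invariant complex valued valuations of degree $i$ form a Banach space $\Val_i$, normed by the supremum over the bodies contained in the unit ball.

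Throughout, $1\leq i\leq n-1$. We write $\Gamma_\lambda$ for the irreducible unitary $\SO$ module of highest weight $\lambda$, and $\mathcal{S}_i$ for the set of highest weights with
\[\lambda_j=0\ \text{ for } j>\min\{i,n-i\},\qquad |\lambda_j|\neq1\ \text{ for all } j,\qquad |\lambda_2|\leq2.\]

\begin{abs}
The multiplicity of $\Gamma_\lambda$ in $\Val_i$ is one if $\lambda\in\mathcal{S}_i$ and zero otherwise. Equivalently, the continuous translation invariant equivariant valuations $\K\to\Gamma_\lambda$ of degree $i$ are the multiples of a single $\Phi_\lambda\neq0$ if $\lambda\in\mathcal{S}_i$, and they vanish otherwise.
\end{abs}

Kotrbat\'y and Wannerer \cite{KW} refined this theorem by constructing highest weight vectors. They also computed the action of the Fourier transform and of other operations on these vectors. Symmetric tensor valuations equivariant under the unitary group were counted in \cite{BDS}. For the trivial representation, where one recovers Hadwiger's theorem, Knoerr \cite{Knoerr} replaced continuity by measurability on polytopes. The theorem is also a main tool in the study of Minkowski valuations \cite{SW}.

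The direct sum of the $\Gamma_\lambda$ is only dense in $\Val_i$. Likewise, an equivariant valuation with values in a Hilbert space can be expanded in the $\Phi_\lambda$, but the theorem does not tell which expansions occur. To decide this, one has to control $\Phi_\lambda(K)$ uniformly in $\lambda$ and $K$. We show that one body, the half-ball
\[D=\{x\in\R^{i+1}:|x|\leq1,\ x_{i+1}\leq0\}\subseteq\R^n,\]
controls all others. Like the theorem above, our result has a scalar and a vector valued form. Using the Haar probability measure, put
\[\|\phi\|_K=\Big(\int_{\SO}|\phi(\vartheta K)|^2\,d\vartheta\Big)^{1/2},\qquad\phi\in\Val_i,\ K\in\K,\]
and let $V_i$ be the $i$-th intrinsic volume.

\begin{satz}\label{thm1}
There is a constant $c_n$, depending only on $n$, such that
\begin{equation}\label{main}
\|\phi\|_K\leq c_n\,V_i(K)\,\|\phi\|_D
\end{equation}
for all $\phi\in\Val_i$ and all $K\in\K$.
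\end{satz}

For $\phi=V_i$ the two sides are proportional, so the dependence on $K$ is best possible. We do not determine the best value of $c_n$. Theorem \ref{thm1} tells us exactly which weighted Hilbert sums of the $\Gamma_\lambda$ converge in $\Val_i$ (Corollary \ref{conv}).

For even $\phi$, the norm $\|\phi\|_D$ is equivalent to the $L^2$ norm of the Klain function of $\phi$. The closest earlier result is a negative one. Parapatits and Wannerer \cite{PW} proved that for $i<n-1$ there are centrally symmetric polytopes $K$ at which $|\phi(K)|$ is not bounded by any multiple of the supremum of the Klain function. By \eqref{main}, this obstruction disappears in the quadratic mean.

From now on we normalize $\Phi_\lambda$ by $|\Phi_\lambda(D)|=1$, which is possible by Lemma \ref{halfball}.

\begin{satzp}
Let $\mathcal{H}$ be any unitary representation of $\SO$. A map $\Phi:\K\to\mathcal{H}$ is a continuous translation invariant equivariant valuation of degree $i$ if and only if
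\begin{equation}\label{series}
\Phi=\sum_{\lambda\in\mathcal{S}_i}J_\lambda\Phi_\lambda,\qquad J_\lambda\in\mathrm{Hom}_{\SO}(\Gamma_\lambda,\mathcal{H}),\qquad\sum_{\lambda\in\mathcal{S}_i}\|J_\lambda\|^2<\infty.
\end{equation}
The maps $J_\lambda$ are unique, the series converges uniformly on bounded subsets of $\K$, and
\begin{equation}\label{vec}
|\Phi(K)|\leq c_nV_i(K)\,|\Phi(D)|,\qquad |\Phi(D)|^2=\sum_\lambda\|J_\lambda\|^2.
\end{equation}
The same holds if $\Phi$ is only assumed to be weakly continuous.
\end{satzp}

For irreducible $\mathcal{H}$ this is the theorem of \cite{ABS}, which is an ingredient of our proof. By McMullen's decomposition \cite{McM77}, the assumption of homogeneity is no restriction. In degrees $0$ and $n$ one only obtains the Euler characteristic and the volume, multiplied by invariant vectors.

Klain and Rota \cite{KR} asked for a classification of invariant bivaluations, that is, of functions on $\K\times\K$ which are valuations in each argument. Their symmetry properties were established in \cite{ABS}. Call a bivaluation $\varphi$ \emph{positive definite} if all matrices $(\varphi(K_a,K_b))_{a,b}$ are positive semidefinite. We obtain an analog of Schoenberg's theorem \cite{Schoenberg} on positive definite kernels on spheres.

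\begin{satz}\label{thm2}
The continuous positive definite bivaluations which have degree $i$ and are translation invariant in each argument, and which are invariant under simultaneous rotations, are precisely the functions
\[\varphi(K,L)=\sum_{\lambda\in\mathcal{S}_i}a_\lambda\langle\Phi_\lambda(K),\Phi_\lambda(L)\rangle,\qquad a_\lambda\geq0,\quad\sum_\lambda a_\lambda<\infty.\]
They satisfy $|\varphi(K,L)|\leq c_n^2V_i(K)V_i(L)\varphi(D,D)$.
\end{satz}

Our estimates also yield a geometric inequality. Let $S_i(K,\cdot)$ be the $i$-th area measure of $K$ and let $\pi_m$ be the projection onto the spherical harmonics of degree $m$.

\begin{satz}\label{thm3}
There is a constant $c_n'$ such that, for all $K\in\K$ and $m\geq1$,
\[\|\pi_mS_i(K,\cdot)\|_{L^2(S^{n-1})}\leq c_n'\,m^{(i-1)/2}\,V_i(K).\]
For $K=D$ and all large $m$, the reverse inequality holds with another positive constant.
\end{satz}

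For the measure carried by a fixed smooth submanifold of codimension $i$, bounds of this order follow from the Kuznecov formula \cite{Zelditch}. The point of Theorem \ref{thm3} is that no regularity is assumed. In this respect it resembles the theorem of Brandolini, Hofmann and Iosevich \cite{BHI} on the average decay of the Fourier transform of a convex body.

It is natural to ask whether \eqref{vec} holds for Banach space representations. It does not, even for the modules $L^p(\SO)$ and in degree one.

\begin{satz}\label{thm4}
Let $i=1$, let $K$ be the body with support function $\max\{u_n,\frac12\}$ on $S^{n-1}$, and let $1\leq p\leq\infty$, $p\neq2$. There is no constant $c$ such that
\[\int_{\SO}|\phi(\vartheta K)|^p\,d\vartheta\leq c\int_{\SO}|\phi(\vartheta D)|^p\,d\vartheta\]
for all $\phi\in\Val_1$ (with suprema in place of integrals if $p=\infty$).
\end{satz}

The proof of Theorem \ref{thm1} has three parts. In Section 3 we prove a multiscale inequality for convex functions. It is built on the multiplier identity of Morawetz \cite{Morawetz}, with an arbitrary convex function as the weight. In Section 4 we apply it to the stress tensor of a spherical harmonic. The fiber bodies of \cite{BS,MM} reduce all degrees to degree one. In Section 5 we show that the resulting bound is attained, up to a constant, at $D$ for each single type $\lambda$.

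We write $\lesssim$ for inequalities up to a constant depending only on the dimension and on fixed auxiliary data, and $\approx$ if both $\lesssim$ and $\gtrsim$ hold.

\section{Translation invariant valuations}

In this section we describe smooth valuations by Hessians and relate $\|\phi\|_D$ to the restrictions of $\phi$ to subspaces. The product $x\cdot y$ is extended complex bilinearly. We identify a subspace with a unit simple multivector spanning it whenever the sign is irrelevant. The volume of the unit ball of $\R^i$ is $\kappa_i$.

Let $A$ be a smooth function on $S^{n-1}$ with values in $\mathrm{End}(\Lambda^i\mathbb{C}^n)$. Consider the form $\sum_{I,J}A_{JI}(u)\,dx_I\wedge\iota_{e_J}\vol_{S^{n-1}}$ on $\R^n\times S^{n-1}$, where the contraction is with the tangential part of $e_J$. Its integral over the normal cycle is a valuation $\nu_A\in\Val_i$, and $A\mapsto\nu_A$ is equivariant. Every translation invariant form of bidegree $(i,n-1-i)$ arises in this way. Hence, by \cite[Theorem 5.2.1]{Alesker} (see also \cite[Section 2]{ABS}), every valuation in one of the subspaces $\Gamma_\lambda\subseteq\Val_i$ is of the form $\nu_A$.

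Suppose that $K$ is smooth with positive curvature, and let $H_K$ be the Hessian of its support function $h_K:\R^n\to\R$. Parametrizing the normal cycle by $u\mapsto(\nabla h_K(u),u)$ gives
\begin{equation}\label{hess}
\nu_A(K)=\int_{S^{n-1}}\tr\big(A(u)\,\Lambda^iH_K(u)\big)\,du.
\end{equation}
For $A=Y\cdot\mathrm{Id}$ this equals $\binom{n-1}{i}\int Y\,dS_i(K,\cdot)$. In particular,
\begin{equation}\label{triv}
|\nu_A(K)|\lesssim\max|A|\;V_i(K),\qquad K\in\K.
\end{equation}
For a polytope $P$, the normal cycle consists of products of faces and normal cones. Thus
\begin{equation}\label{poly}
\nu_A(P)=\sum_F\vol_i(F)\int_{N(P,F)\cap S^{n-1}}A(u)E_F\cdot E_F\,du,
\end{equation}
where $F$ runs through the $i$-faces and $E_F$ is the subspace parallel to $F$.

Let $\phi\in\Val_i$ and let $L$ be a subspace of dimension $i+1$, with unit sphere $S(L)$. By a theorem of McMullen \cite{McM80}, there is $f_L\in C(S(L))$, unique up to a linear function, such that $\phi(K)$ is the integral of $f_L$ against the surface area measure of $K$ in $L$, for all $K\subseteq L$. This is the Klain--Schneider function of $\phi$, cf.\ \cite{BHO}. If $\phi$ is even, $2f_L(v)$ can be taken to be the value of the Klain function at $L\cap v^\perp$. Let $\delta_\phi(L)$ be the distance in $L^2(S(L))$ from $f_L$ to the linear functions.

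\begin{lem}\label{halfball}
For $\phi\in\Val_i$ we have $\|\phi\|_D^2\approx\int_{\mathrm{Gr}_{i+1}}\delta_\phi(L)^2\,dL$. Moreover, $\|\phi\|_D=0$ only if $\phi=0$.
\end{lem}

\begin{proof}
The value of $\phi$ at the half-ball $\{x\in L:|x|\leq1,\ x\cdot v\leq0\}$ is
\[\kappa_if_L(v)+\int_{S(L)\cap\{u\cdot v<0\}}f_L(u)\,du.\]
By the Funk--Hecke theorem (see \cite[Section 3.4]{Groemer}), this transform multiplies harmonics of degree $j$ by $\kappa_i+\tau_j$. Here $\tau_0>0$, $\tau_1=-\kappa_i$, $\tau_j=0$ for even $j>0$, and
\[|\tau_j|=\kappa_i\,\frac{1\cdot3\cdots(j-2)}{(i+2)(i+4)\cdots(i+j-1)}\leq\frac{\kappa_i}3\qquad\text{for odd }j\geq3.\]
The first claim follows by integrating over $v$ and $L$.

If $\|\phi\|_D=0$, then $\phi$ vanishes on all rotations of $D$. Hence every $f_L$ is linear, and $\phi$ vanishes on bodies of dimension at most $i+1$. By the theorem of Klain \cite{Klain} and Schneider \cite{Schneider}, a continuous translation invariant valuation on $\R^l$ which vanishes on lower dimensional bodies has components of degrees $l-1$ and $l$ only. Induction on the dimension of the body gives $\phi=0$.
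\end{proof}

\section{Convex functions and stress tensors}

The following proposition is the analytic core of the paper. In the application, $\rho$ is the energy density of a wave of wavelength $\eps$ traveling roughly in the direction $e_1$, and $\Theta$ is its stress tensor. We put
\[\mathcal{C}=\{e\in S^{N-1}:e\cdot e_1\geq\tfrac12\},\]
and we write $T:H=\tr(TH)$ for symmetric matrices.

\begin{prop}\label{core}
Let $N\geq1$ and $0<\eps\leq1$. Let $T,\Theta,X_0,\ldots,X_N$ be smooth fields of real symmetric matrices on $\R^N$, with $T$ positive semidefinite. Let $\rho\geq0$ be continuous, and put $f=|\dv\Theta|+|X_0|$. Suppose that
\begin{enumerate}
\item[(a)] $\Theta=T+\eps X_0+\eps\sum_{l=1}^N\partial_lX_l$;
\item[(b)] $|T|+|\Theta|+\sum_{l=1}^N|X_l|\leq C_0\rho$ and $\int(\rho+f)\leq C_0$;
\item[(c)] $\rho\leq C_0T(e,e)$ for all $e\in\mathcal{C}$, and $\rho(y)\leq C_0\rho(y')$ if $|y-y'|\leq2\eps$.
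\end{enumerate}
Let $k$ be a smooth convex function with $|\nabla k|\leq1$. Let $w$ be a measurable function which vanishes outside the unit ball and satisfies $0\leq w\leq\partial_e^2k$ for all $e\in\mathcal{C}$. Then
\[\int_{\R^N}w\sqrt\rho\leq C(N,C_0).\]
\end{prop}

In this section constants depend only on $N$ and $C_0$. We use two kinds of averages. The first is
\[[F]_R(y)=R^{-N}\int_{|y'-y|\leq R}F(y')\,dy'.\]
For the second, let $\psi$ be the fourfold convolution power of the uniform probability density on $[-1,1]^N$, and let $\psi_R=R^{-N}\psi(\cdot/R)$. The function $\psi$ is even, of class $C^2$, and positive exactly on $(-4,4)^N$. Moreover,
\begin{equation}\label{refine}
\psi_{2R}=\mu_R*\psi_R
\end{equation}
for a probability measure $\mu_R$ on $[-4R,4R]^N$, namely the fourfold convolution power of the uniform measure on $\{-R,R\}^N$. We abbreviate $k_R=\psi_R*k$. The letter $q$ denotes a power of $2$ which depends only on $N$ and may be increased finitely many times. This is harmless, since $[F]_R\lesssim[F]_{qR}$ for $F\geq0$.

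We need the following property of smooth convex functions $j$:
\begin{equation}\label{osc}
\sup_{|y'-y|\leq R}|\nabla j(y')-\nabla j(y)|\lesssim R\,[\Delta j]_{4R}(y).
\end{equation}
To see it, assume that $y=0$, $R=1$, $j(0)=0$ and $\nabla j(0)=0$, so that $j\geq0$. The divergence theorem, convexity and subharmonicity give
\[\int_{|y|\leq4}\Delta j\geq\frac14\int_{|y|=4}j\gtrsim\sup_{|y|\leq2}j\gtrsim\sup_{|y|\leq1}|\nabla j|.\]

\begin{lem}\label{mor}
Let $j$ be smooth and convex with $|\nabla j|\leq1$. For $R\geq\eps$, put
\[\eta=\eta(R)=(\eps/R)^{1/3},\qquad\mathcal{A}_R=\psi_R*\big(\dv(\Theta\nabla j)+f\big).\]
Then
\[\mathcal{A}_R\geq\psi_R*(T:\nabla^2j_{\eta R})-C\eta\,\big([\Delta j]_{qR}[\rho]_{qR}+[f]_{qR}\big).\]
\end{lem}

\begin{proof}
Fix $y$ and put $\chi=\psi_R(y-\cdot)$ and $r=\eta R\leq R$. Let $o$ be the oscillation of $\nabla j$ on the ball of radius $8\sqrt NR$ about $y$. Then $o\leq2$, and $o\lesssim R[\Delta j]_{qR}(y)$ by \eqref{osc}. On the support of $\chi$,
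\[|j-j_r|\lesssim ro,\qquad|\nabla^2j_r|\lesssim o/r,\qquad|\nabla^3j_r|\lesssim o/r^2.\]
Two integrations by parts give
\begin{align*}
\Big|\int\chi\dv\big(\Theta\nabla(j-j_r)\big)\Big|&=\Big|\int(j-j_r)\big(\Theta:\nabla^2\chi+\dv\Theta\cdot\nabla\chi\big)\Big|\\
&\lesssim\frac{ro}{R^2}[\rho]_{qR}+\frac{ro}R[f]_{qR}.
\end{align*}
Since $|\nabla j_r|\leq1$, we have $\dv(\Theta\nabla j_r)+f\geq\Theta:\nabla^2j_r$. Finally, (a) and one integration by parts give
\[\Big|\int\chi\,(\Theta-T):\nabla^2j_r\Big|\lesssim\frac{\eps o}r[f]_{qR}+\frac{\eps o}{r^2}[\rho]_{qR}.\]
The lemma follows, because $r/R=\eps R/r^2=\eta$ and $\eps/r=\eta^2\leq\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
Let $R$ run through the numbers $2^l\eps$, $l\geq0$, and put
\[E_R=\int\big([w]_R\,[\Delta k]_R\,[\rho]_R\big)^{1/2}.\]
By (c) and $w\leq\Delta k$,
\[\int w\sqrt\rho\approx\int[w\sqrt\rho]_\eps\lesssim\int[w]_\eps[\rho]_\eps^{1/2}\leq E_\eps.\]
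We show that all $E_R$ are bounded. Since $|\nabla k|\leq1$, we have $\int w\lesssim1$ and $[\Delta k]_R\lesssim1/R$. Hence $E_R\lesssim1$ for $R\geq1$, by the Cauchy--Schwarz inequality.

\smallskip\noindent\emph{Step 1.} We claim that, for $R\leq1$,
\begin{equation}\label{step1}
E_R\lesssim1+\int\big([w]_R\;[T]_R:\nabla^2k_R\big)^{1/2}.
\end{equation}
Fix a point and let $H=\nabla^2k_R$ there. Then $[\Delta k]_R\lesssim\tr H$, and $[w]_R\lesssim H(e,e)$ for $e\in\mathcal{C}$. Let $v$ be a unit eigenvector for the largest eigenvalue of $H$, with $v\cdot e_1\geq0$. If $v\in\mathcal{C}$, then (c) gives $[\rho]_R\tr H\lesssim[T]_R:H$. If $v\notin\mathcal{C}$, then the normalized projection of $e_1$ onto $v^\perp$ lies in $\mathcal{C}$. In this case $[w]_R$ is bounded by a multiple of the second eigenvalue, and so $[w]_R\tr H\lesssim\sigma_2(H)$, where $\sigma_2$ is the second elementary symmetric function of the eigenvalues. In both cases,
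\[[w]_R[\Delta k]_R[\rho]_R\lesssim[w]_R\;[T]_R:H+[\rho]_R\,\sigma_2(H).\]
The left side vanishes for $|y|>2$. The map $y\mapsto y+\nabla k_R(y)$ is injective and moves points by at most one. Therefore
\[\int_{|y|\leq2}\sigma_2(\nabla^2k_R)\leq\int_{|y|\leq2}\det(\mathrm{Id}+\nabla^2k_R)\lesssim1,\]
and \eqref{step1} follows from the Cauchy--Schwarz inequality.

\smallskip\noindent\emph{Step 2.} Fix $R\leq1$. Let $R'=2^aR$, where $a$ is minimal with $2^a\geq4\sqrt N+1$. We use Lemma \ref{mor} with $j=k_{R'}$. For dyadic scales $s\geq R'$, put
\[Z_s=\int\big((\psi_s*w)\,\mathcal{A}_s^+\big)^{1/2},\]
where $\mathcal{A}_s^\pm\geq0$ are the positive and negative parts of $\mathcal{A}_s$. Note that $[\Delta j]_{qs}\lesssim[\Delta k]_{q^2s}$ and $\int([w]_{qs}[f]_{qs})^{1/2}\lesssim1$.

For $r\leq R'$, the kernel $\psi_r*\psi_{R'}$ is $\gtrsim R^{-N}$ on the ball of radius $R'$. Hence $\nabla^2k_R(y)\lesssim\nabla^2j_r(y')$ as quadratic forms whenever $|y-y'|\leq R$. Since $T\geq0$, this gives
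\[[T]_R:\nabla^2k_R\lesssim\psi_{R'}*(T:\nabla^2j_r).\]
Taking $r=\eta(R')R'$, we deduce from \eqref{step1} and Lemma \ref{mor} that
\begin{equation}\label{step2}
E_R\lesssim1+Z_{R'}+\eta(R')^{1/2}E_{qR'}.
\end{equation}

\smallskip\noindent\emph{Step 3.} The quantity $Z_s$ is almost increasing in $s$. Indeed, \eqref{refine} gives $\mu_s*\mathcal{A}_s=\mathcal{A}_{2s}$, and thus $\mu_s*\mathcal{A}_s^+\leq\mathcal{A}_{2s}^++\mu_s*\mathcal{A}_s^-$. The Cauchy--Schwarz inequality with respect to $\mu_s$ yields
\[Z_s\leq\int\big((\psi_{2s}*w)(\mu_s*\mathcal{A}_s^+)\big)^{1/2}\leq Z_{2s}+\int\big((\psi_{2s}*w)(\mu_s*\mathcal{A}_s^-)\big)^{1/2}.\]
The first term on the right in Lemma \ref{mor} is non-negative, so the lemma bounds $\mathcal{A}_s^-$. We obtain
\begin{equation}\label{step3}
Z_s\leq Z_{2s}+C\eta(s)^{1/2}(1+E_{qs}).
\end{equation}
It is essential that the coefficient of $Z_{2s}$ is one. For $s\geq1$ we have $\int|\mathcal{A}_s|\lesssim\int(|\Theta|+f)\lesssim1$, and hence $Z_s\lesssim1$.

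\smallskip\noindent\emph{Step 4.} Write $\mathcal{E}_l=E_{2^l\eps}$ and $b_l=1+\sum_{l'\geq l}2^{-l'/6}\mathcal{E}_{l'}$. The series converges, since $E_R\lesssim1$ for $R\geq1$. Summing \eqref{step3} over the scales and inserting the result in \eqref{step2}, we find $\mathcal{E}_l\leq Cb_{l+1}$ for all $l\geq0$. Therefore $b_l\leq(1+C2^{-l/6})b_{l+1}$. As $b_l\to1$, we conclude that
\[\mathcal{E}_0\leq b_0\leq\prod_{l\geq0}(1+C2^{-l/6})\lesssim1.\qedhere\]
\end{proof}

\section{Spherical harmonics and curvature}

This section is devoted to the following upper bound.

\begin{prop}\label{upper}
If the entries of $A$ are spherical harmonics of degree $m\geq1$, then for every $K\in\K$,
\[|\nu_A(K)|\lesssim m^{(i-1)/2}\,V_i(K)\,\|A\|_{L^2(S^{n-1})}.\]
\end{prop}

By continuity and homogeneity we may assume that $K$ is smooth with positive curvature and that $V_i(K)=1$. Put $d=n-1$ and $\eps=(m(m+n-2))^{-1/2}$. We use the chart $u=(x,1)/|(x,1)|$, $x\in\R^d$, and set
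\[h(x)=h_K(x,1),\qquad M=\Lambda^i\nabla^2h.\]
We regard $M(x)$ as a positive definite form on $\Lambda^i\R^d$. By homogeneity of $h_K$,
\begin{equation}\label{chart}
H_K(u)=|(x,1)|\;(\mathrm{Id},-x)^t\,\nabla^2h(x)\,(\mathrm{Id},-x).
\end{equation}
In particular, $\tr M(x)\leq\tr\Lambda^iH_K(u)$.

Let $\Psi(x)=c(1+|x|^2)^{-n}$ be normalized to have integral one, and let $\Psi_\eps=\eps^{-d}\Psi(\cdot/\eps)$. Then $\Psi*\Psi_\eps\lesssim\Psi$ and $\Psi_\eps*\Psi_\eps\lesssim\Psi_\eps$. Since $du=(1+|x|^2)^{-n/2}dx$, we have
\begin{equation}\label{mass}
\int(1+|x|^2)^{-n/2}|M|\lesssim1,\qquad\int\Psi\cdot(\Psi_\eps*|M|)\lesssim1.
\end{equation}
We write $\Op(\chi)$ for the Fourier multiplier with symbol $\chi(\eps\xi)$. If $\chi\in C_c^\infty(\R^d)$, its kernel is $\lesssim\Psi_\eps$.

For an $(i-1)$-dimensional subspace $F\subseteq e_1^\perp\subseteq\R^d$, let $\mathcal{C}_F$ be the set of unit vectors $e\in F^\perp\subseteq\R^d$ with $e\cdot e_1\geq\frac12$. For such $e$, put
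\[M_{F,e}=M(e\wedge F,e\wedge F)=\det\big(\nabla^2h|_{\R e\oplus F}\big)\geq0.\]
Fix a finite family $\mathcal{F}$ of these subspaces such that the tensors $F\otimes F$, $F\in\mathcal{F}$, have the same span as all tensors $F\otimes F$ with $F\subseteq e_1^\perp$.

\begin{lem}\label{micro}
There is $\theta=\theta(n)\in(0,\frac1{32}]$ with the following property. If $\chi$ is smooth and supported in $Z=\{\frac18\leq|\xi_1|\leq8,\ |\xi-\xi_1e_1|\leq\theta\}$, then
\[|\Op(\chi)M|(x)\lesssim\sum_{F\in\mathcal{F}}\ \min_{e\in\mathcal{C}_F}(\Psi_\eps*M_{F,e})(x),\qquad x\in\R^d.\]
\end{lem}

\begin{proof}
Let $\mathcal{R}\subseteq\Lambda^i\R^d\otimes\Lambda^i\R^d$ be the span of the tensors $E\otimes E$ with $E$ simple. Diagonalizing $\nabla^2h$ shows that $M$ takes values in $\mathcal{R}$. The rows of $M$ are the closed forms $d(\partial_{j_1}h)\wedge\dots\wedge d(\partial_{j_i}h)$. Hence $\xi\wedge\widehat M=0$ as tempered distributions, where the product is taken in the first factor.

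For $\xi\in\R^d$ and a choice of vectors $e_F\in\mathcal{C}_F$, consider the linear map
\[\mathcal{R}\ni Q\mapsto\Big(\xi\wedge Q,\ \big(Q(e_F\wedge F,e_F\wedge F)\big)_{F\in\mathcal{F}}\Big).\]
It is injective if $\xi$ is a non-zero multiple of $e_1$. Indeed, $e_1\wedge Q=0$ and the symmetry of $Q$ imply
\[Q(e\wedge F,e\wedge F)=(e\cdot e_1)^2\,Q(e_1\wedge F,e_1\wedge F)\]
for all vectors $e$ and all $F\subseteq e_1^\perp$. If $Q$ is in the kernel, the right side vanishes for $F\in\mathcal{F}$, and hence for all $F\subseteq e_1^\perp$. Every simple $i$-vector is of the form $e\wedge F$. So $Q$ is orthogonal to $\mathcal{R}$, and $Q=0$.

By compactness, for small $\theta$ the map is injective for all $\xi$ near $Z$ and all choices of the $e_F$. It then has a left inverse which depends smoothly on these parameters. Applying it to $\widehat M$ gives
\[\Op(\chi)M=\sum_F\Op(\chi_F)M_{F,e_F},\]
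where the symbols $\chi_F$ range in a bounded subset of $C_c^\infty$. Thus $|\Op(\chi)M|\lesssim\sum_F\Psi_\eps*M_{F,e_F}$ everywhere, uniformly in the $e_F$. We may now choose the $e_F$ separately at each point.
\end{proof}

For fixed $F$, write $x=(y,z)$ with $y\in F^\perp\cong\R^{n-i}$ and $z\in F$. The function $k$ in the next lemma is the support function of the fiber body of $K$ over $F$ (see \cite{BS,MM}), restricted to the chart.

\begin{lem}\label{fiber}
There is a convex function $k$ on $F^\perp$ with Lipschitz constant $\lesssim1$ such that, for all unit vectors $e\in F^\perp$,
\[\int_FM_{F,e}(\cdot,z)\,dz=\partial_e^2k\qquad\text{as distributions.}\]
\end{lem}

\begin{proof}
For $i=1$ take $k=h$. In general, let $\Omega$ be the interior of the projection $K|F$. For $p\in\Omega$ put
\[k^p(y)=\min_{z\in F}\big(h(y,z)-p\cdot z\big),\qquad k=\int_\Omega k^p\,dp.\]
The function $k^p$ is the support function of the fiber $\{a\in K:a|F=p\}$, evaluated at $(y,0,1)$. For fixed $y$, the map $z\mapsto p=\nabla_zh(y,z)$ is a diffeomorphism of $F$ onto $\Omega$, and $\nabla^2k^p(y)$ is the Schur complement of $\nabla_z^2h$ in $\nabla^2h$. Therefore $M_{F,e}=\det(\nabla_z^2h)\,\partial_e^2k^p$. The formula follows by a change of variables and Fubini's theorem.

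The oscillation of $\partial_ek^p$ is at most the width of the fiber in the direction $e$. Hence the oscillation of $\partial_ek$ is at most $\vol_i(K|(\R e\oplus F))\lesssim V_i(K)=1$. It remains to subtract a linear function from $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Fix an even real function $\chi\in C_c^\infty$ which is supported in $Z$ and equals one on $Z'=\{\frac14\leq\xi_1\leq4,\ |\xi-\xi_1e_1|\leq\theta/2\}$. A small number $\delta=\delta(n)$ will be chosen in Step 2.

\smallskip\noindent\emph{Step 1: localization.} By \eqref{hess}, \eqref{chart}, a partition of unity on the sphere and rotations, it is enough to prove
\begin{equation}\label{goal}
\Big|\int U_0\,M_{IJ}\,dx\Big|\lesssim\eps^{-(i-1)/2},\qquad U_0=aY.
\end{equation}
Here $Y$ is a spherical harmonic of degree $m$ and norm one, and $a$ is one of finitely many fixed smooth functions supported in $|x|\leq\delta$.

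The inverse of the round metric in the chart is $\mathrm{Id}+O(|x|^2)$. Extend it from $|x|\leq\delta$ to a smooth symmetric field $g=(g^{jl})$ on $\R^d$ with $|g-\mathrm{Id}|\leq\delta$ and $g=\mathrm{Id}$ outside a compact set. Put $P=-\eps^2\partial_jg^{jl}\partial_l-1$, with summation over repeated indices. The equation $\eps^2\Delta_{S^{n-1}}Y+Y=0$ has the following standard consequences (see \cite{Zworski}):
\begin{gather*}
\|(\eps\partial)^\alpha U_0\|_2\lesssim_\alpha1,\qquad\|PU_0\|_2\lesssim\eps,\\
|\widehat{U_0}(\xi)|\lesssim_s(\eps^{-1}+|\xi|)^{-s}\quad\text{for all $s$, if }\eps|\xi|\notin[\tfrac12,2].
\end{gather*}
The last one follows by repeated integration by parts, since the symbol of $P$ is elliptic in that region.

Choose finitely many smooth functions $b$, supported in balls of radius $\theta/2$ centered in $\{\frac12\leq|\xi|\leq2\}$, whose sum is one on this annulus. Each $U=\Op(b)U_0$ satisfies $|U|\lesssim\Psi$ for $|x|\geq1$, because $U_0$ is supported in $|x|\leq\delta$. The difference between $U_0$ and the sum of these pieces is bounded, by the decay of $\widehat{U_0}$. It is therefore $\lesssim\Psi$ everywhere, and by \eqref{mass} it contributes $O(1)$ to \eqref{goal}.

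It remains to prove \eqref{goal} for one piece $U$. After a rotation of $\R^d$, we may assume that $b$ is supported in $Z'$. The commutator of $\Op(b)$ with $g^{jl}$ gains a factor $\eps$. Hence
\begin{equation}\label{quasi}
U=\Op(\chi)U,\qquad\|U\|_2\lesssim1,\qquad PU=\eps G\quad\text{with}\quad\|G\|_2\lesssim1.
\end{equation}

\smallskip\noindent\emph{Step 2: the stress tensor.} Put $W=\eps g\nabla U$ and
\[\ell=\eps^2g^{jl}\partial_jU\partial_l\overline U-|U|^2,\qquad T^{jl}=\re\big(W^j\overline{W^l}\big),\qquad\Theta=T-\tfrac12\ell g.\]
Since $\eps\dv W=-U-\eps G$, differentiation gives the two identities
\begin{align*}
\partial_j\Big(\re\big(W^j\eps\partial_l\overline U\big)-\tfrac12\delta^j_l\,\ell\Big)&=-\re\big(G\,\eps\partial_l\overline U\big)-\tfrac12\eps^2(\partial_lg^{rs})\partial_rU\partial_s\overline U,\\
\ell&=\eps\dv\re(\overline UW)+\eps\re(\overline UG).
\end{align*}
Raising the index $l$ in the first one shows that $\|\dv\Theta\|_1\lesssim1$. The second one shows that $\Theta=T+\eps X_0+\eps\sum_l\partial_lX_l$, where $X_l=-\frac12\re(\overline UW^l)g$ for $l\geq1$ and $\|X_0\|_1\lesssim1$.

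Let $\rho_0=\Psi_\eps*|U|^2$. By \eqref{quasi}, $|U|^2+\eps^2|\nabla U|^2\lesssim\rho_0$. Therefore
\begin{equation}\label{dom}
\Psi_\eps*\Big(|T|+|\Theta|+\sum_{l\geq1}|X_l|\Big)\lesssim\rho_0.
\end{equation}
Let $e$ be a unit vector with $e\cdot e_1\geq\frac12$. Then $|\xi\cdot e|\geq\frac1{32}$ on $Z$, so that $\chi(\xi)/(\xi\cdot e)$ is a smooth symbol. It follows that $|U|^2\lesssim\Psi_\eps*|\eps\partial_eU|^2$. Moreover, $T(e,e)\geq\frac12|\eps\partial_eU|^2-\delta^2|\eps\nabla U|^2$. Consequently,
\begin{equation}\label{dir}
\Psi_\eps*T(e,e)\geq(c-C\delta^2)\rho_0,
\end{equation}
where $c,C>0$ depend only on $\chi$ and $n$. We fix $\delta$ so small that $C\delta^2\leq c/2$. Finally, $\rho_0(x)\lesssim\rho_0(x')$ for $|x-x'|\leq2\eps$, because $\Psi_\eps$ has this property.

\smallskip\noindent\emph{Step 3: integration over $F$.} Fix $F\in\mathcal{F}$. Convolve $T$, $\Theta$ and the $X_l$ with $\Psi_\eps$, restrict these forms to $F^\perp$, and integrate over $z\in F$. The derivatives with respect to $z$ disappear. By Step 2, the resulting fields on $F^\perp\cong\R^{n-i}$ and the function
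\[\rho(y)=\int_F\rho_0(y,z)\,dz\]
satisfy (a), (b) and (c) of Proposition \ref{core} with $C_0\lesssim1$. Since $\rho_0$ is essentially constant on balls of radius $\eps$, we also have
\begin{equation}\label{sup}
\sup_z|U(y,z)|^2\lesssim\eps^{-(i-1)}\rho(y).
\end{equation}
Define $w_F(y)=0$ for $|y|>1$, and otherwise
\[w_F(y)=\int_F\min_{e\in\mathcal{C}_F}(\Psi_\eps*M_{F,e})(y,z)\,dz.\]
By Lemma \ref{fiber}, $w_F\leq\partial_e^2\bar k$ for all $e\in\mathcal{C}_F$, where $\bar k$ is the convolution of $k$ with the marginal of $\Psi_\eps$ on $F^\perp$. The function $\bar k$ is smooth and convex, and $|\nabla\bar k|\lesssim1$. Proposition \ref{core} gives $\int w_F\sqrt\rho\lesssim1$.

Since $\chi$ is even, $\int UM_{IJ}=\int U\Op(\chi)M_{IJ}$. The region $|x|\geq1$ contributes $O(1)$ to the last integral, by \eqref{mass}. Lemma \ref{micro} and \eqref{sup} now yield
\[\Big|\int UM_{IJ}\Big|\lesssim1+\sum_{F\in\mathcal{F}}\int w_F(y)\sup_z|U(y,z)|\,dy\lesssim\eps^{-(i-1)/2}.\qedhere\]
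\end{proof}

\section{Proof of Theorems \ref{thm1} and $\mathbf{1'}$}

We first show that Proposition \ref{upper} is sharp at $D$ for each type. Let $z_a=e_{2a-1}+\sqrt{-1}\,e_{2a}$ and $z=z_1$. We use the standard choice of positive roots, for which $z_1\wedge\dots\wedge z_l$ is a highest weight vector of $\Lambda^l\mathbb{C}^n$.

Fix $0\leq l\leq\min\{i,n-i\}$. Let $\iota$ be the contraction with $z_1\wedge\dots\wedge z_l$ on $\Lambda^i\mathbb{C}^n$, and let $Q=\iota^t\iota$. If $P_E$ is the orthogonal projection onto an $i$-dimensional subspace $E$, then
\[q(E):=QE\cdot E=\det(P_Ez_a\cdot z_b)_{a,b\leq l}.\]
We put
\[A_m(u)=(z\cdot u)^mQ,\qquad\phi_m=\nu_{A_m}.\]
The entries of $A_m$ are spherical harmonics of degree $m$. Moreover, $A_m$ is the image of $z^{\otimes m}\otimes(z_1\wedge\dots\wedge z_l)^{\otimes2}$ under an equivariant linear map. Hence it is a highest weight vector. Its weight is $(m+2,2,\ldots,2,0,\ldots,0)$, with $l$ non-zero entries, if $l\geq1$, and $(m,0,\ldots,0)$ if $l=0$. By multiplicity one, $\phi_m$ is a multiple of the corresponding highest weight vector of \cite{KW}, but we do not use their formulas.

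\begin{lem}\label{lower}
For all sufficiently large $m$,
\[\|\phi_m\|_D^2\gtrsim m^{-(n-i-1)}\,m^{-(n-2)/2}.\]
\end{lem}

\begin{proof}
Let $L$ have dimension $i+1$, let $v\in S(L)$, and put $E=L\cap v^\perp$. By \eqref{poly} and continuity, the restriction of $\phi_m$ to $L$ is represented by
\[f_L(v)=q(E)\int_{S(E^\perp)\cap\{u\cdot v\geq0\}}(z\cdot u)^m\,du.\]
If $i=n-1$, then $l\leq1$ and $f_L(v)=\pm(z\cdot v)^{m+2l}$. This is a spherical harmonic whose squared norm is $\approx m^{-(n-2)/2}$, and Lemma \ref{halfball} gives the claim.

Let $i\leq n-2$. Put
\[\alpha=z\cdot v,\qquad\beta=P_{L^\perp}z\cdot z,\qquad\gamma=P_{E^\perp}z\cdot z=\alpha^2+\beta,\]
and let $\omega_m=\int_{S(E^\perp)}(u\cdot v)_+^m\,du\approx m^{-(n-i-1)/2}$. We claim that
\begin{equation}\label{explicit}
f_L(v)=\omega_m\,q(E)\cdot\begin{cases}\gamma^{s}&\text{if }m=2s,\\[1mm]
\alpha\sum_{j=0}^s\binom{2j}j4^{-j}\beta^j\gamma^{s-j}&\text{if }m=2s+1.\end{cases}
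\end{equation}
The integral is a polynomial in the vector $z$, so it suffices to evaluate it for a real vector. It is then a fixed multiple of $I_m=\int_0^\pi y(t)^m\,dt$, where $y(t)=\alpha\sin t+\sqrt\beta\cos t$. Integrating $(y^{m-1}y')'$ and using $y^2+y'^2=\gamma$ gives
\[mI_m=(m-1)\gamma I_{m-2}+\big(1-(-1)^m\big)\alpha\beta^{(m-1)/2}.\]
Dividing by $m\int_0^\pi\sin^mt\,dt$, we obtain \eqref{explicit} by induction.

To eliminate the linear part of $f_L$, take a unit vector $b\in E$ and put
\[v_\pm=-\tfrac12v\pm\tfrac{\sqrt3}2b,\qquad\Sigma(L,v,b)=f_L(v)+f_L(v_+)+f_L(v_-).\]
Since $v+v_++v_-=0$, adding a linear function to $f_L$ does not change $\Sigma$. By Lemma \ref{halfball}, it is enough to bound from below the mean of $|\Sigma|^2$ over the homogeneous space of all triples $(L,v,b)$.

We choose a base point in this space. With $l'=\max\{l,1\}$, let
\[E_0=\mathrm{span}\{e_1,e_3,\ldots,e_{2l'-1},\ e_{2l'+1},e_{2l'+2},\ldots,e_{l'+i}\}.\]
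Let $y_0$ be a unit vector orthogonal to $E_0$ and $e_2$, and put $v=(e_2+y_0)/\sqrt2$, $b=e_1$ and $L=E_0\oplus\R v$. At this point,
\[q(E_0)=1,\qquad\alpha^2=\beta=-\tfrac12,\qquad\gamma=-1.\]
If $v$ is replaced by $v_\pm$, then $\beta$ is unchanged and $\gamma$ becomes $\frac18\mp\sqrt{-3/8}$, which has modulus $\frac58$. Hence \eqref{explicit} shows that
\[|f_L(v_\pm)|\lesssim\omega_m\,m\,(3/4)^{m/2}\]
on a fixed small neighborhood $\mathcal{U}$ of the base point. We may also assume that $|\beta/\gamma|\leq\frac34$ on $\mathcal{U}$. Then $\sum_{j\leq s}\binom{2j}j(\beta/4\gamma)^j$ converges uniformly to $(1-\beta/\gamma)^{-1/2}$, and so $|f_L(v)|\gtrsim\omega_m|\gamma|^{m/2}$ on $\mathcal{U}$ for large $m$. It follows that $|\Sigma|\gtrsim\omega_m$ on the set $\mathcal{U}\cap\{|\gamma|\geq1-1/m\}$.

It remains to estimate the measure of this set. Let $\Pi=\mathrm{span}\{e_1,e_2\}$. The number $|\gamma|=|P_Ez\cdot z|$ is the difference of the two eigenvalues of the compression of $P_E$ to $\Pi$. Thus $|\gamma|\leq1$, with equality if $E$ is the sum of a line in $\Pi$ and a subspace of $\Pi^\perp$. These $E$ form a submanifold of $\mathrm{Gr}_i$ which contains $E_0$ and has codimension
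\[i(n-i)-1-(i-1)(n-i-1)=n-2.\]
The smooth function $|\gamma|^2$ attains its maximum there. Hence $|\gamma|\geq1-1/m$ on a tube of radius $\approx m^{-1/2}$ about this submanifold. Our set therefore has measure $\gtrsim m^{-(n-2)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\phi_\lambda\in\Gamma_\lambda$ be the isotypic components of $\phi\in\Val_i$. The functions $\vartheta\mapsto\phi_\lambda(\vartheta^{-1}K)$ are the isotypic components of $\vartheta\mapsto\phi(\vartheta^{-1}K)$ in $L^2(\SO)$. Hence
\[\|\phi\|_K^2=\sum_{\lambda\in\mathcal{S}_i}\|\phi_\lambda\|_K^2\qquad\text{for every }K\in\K.\]
By Schur's lemma, the invariant Hermitian seminorms $\|\cdot\|_K$ and $\|\cdot\|_D$ are proportional on $\Gamma_\lambda$. Since $\Val_i$ is multiplicity free, it suffices to prove \eqref{main} for one non-zero vector of each type, with a constant independent of $\lambda$.

For any finite set of types this follows from \eqref{triv} and Lemma \ref{halfball}. If $n$ is even, a reflection changes the sign of $\lambda_{n/2}$ and preserves the $\SO$ orbit of $D$. We may therefore assume that $\lambda=(m+2,2,\ldots,2,0,\ldots,0)$, with $l\geq1$ non-zero entries and with $m$ large. Then $\phi_m\in\Gamma_\lambda$, and $\phi_m\neq0$ by Lemma \ref{lower}.

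The module generated by $A_m$ is isomorphic to $\Gamma_\lambda$. By Proposition \ref{upper}, the functional $A\mapsto\nu_A(K)$ has norm $\lesssim m^{(i-1)/2}V_i(K)$ on it. We have $\|A_m\|_2^2\approx m^{-(n-2)/2}$, and Weyl's dimension formula gives $\dim\Gamma_\lambda\approx m^{n-2}$. By the Schur orthogonality relations and Lemma \ref{lower},
\begin{align*}
\|\phi_m\|_K^2&\lesssim m^{i-1}V_i(K)^2\,\frac{\|A_m\|_2^2}{\dim\Gamma_\lambda}\\
&\approx m^{-(n-i-1)-(n-2)/2}\,V_i(K)^2\lesssim V_i(K)^2\|\phi_m\|_D^2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem $1'$]
Let $\phi_1,\phi_2,\ldots$ be the coordinates of $\Phi_\lambda$ in an orthonormal basis of $\Gamma_\lambda$. By equivariance, $|\Phi_\lambda(K)|^2=\sum_a\|\phi_a\|_K^2$. Thus Theorem \ref{thm1} gives
\begin{equation}\label{unif}
|\Phi_\lambda(K)|\leq c_nV_i(K),\qquad\lambda\in\mathcal{S}_i,\ K\in\K.
\end{equation}
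Each $J_\lambda\in\mathrm{Hom}_{\SO}(\Gamma_\lambda,\mathcal{H})$ is a multiple of an isometry, and the images for different $\lambda$ are orthogonal. Therefore, for every finite $\mathcal{T}\subseteq\mathcal{S}_i$,
\[\Big|\sum_{\lambda\in\mathcal{T}}J_\lambda\Phi_\lambda(K)\Big|^2=\sum_{\lambda\in\mathcal{T}}\|J_\lambda\|^2|\Phi_\lambda(K)|^2\leq c_n^2V_i(K)^2\sum_{\lambda\in\mathcal{T}}\|J_\lambda\|^2.\]
So every series \eqref{series} converges uniformly on bounded sets. Its sum is a continuous translation invariant equivariant valuation of degree $i$ and satisfies \eqref{vec}.

Conversely, let $\Phi$ be a weakly continuous valuation with these invariance properties. Write $\mathcal{H}$ as an orthogonal sum of irreducible subspaces. The component of $\Phi$ in each of them is continuous. By the theorem of \cite{ABS}, it is zero or of the form $J\Phi_\lambda$, with $\lambda\in\mathcal{S}_i$ and $J$ equivariant. The squared norms of all these maps $J$ add up to $|\Phi(D)|^2<\infty$. Collecting those which belong to the same $\lambda$, we obtain \eqref{series}. The maps $J_\lambda$ are unique, since the values of $\Phi_\lambda$ span $\Gamma_\lambda$.
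\end{proof}

We can now say in which sense $\Val_i$ is the sum of the $\Gamma_\lambda$.

\begin{koro}\label{conv}
Let $t_\lambda>0$ for $\lambda\in\mathcal{S}_i$. The following are equivalent.
\begin{enumerate}
\item[(a)] Every series $\sum\phi_\lambda$ with $\phi_\lambda\in\Gamma_\lambda$ and $\sum t_\lambda^{-1}\|\phi_\lambda\|_D^2<\infty$ converges in $\Val_i$.
\item[(b)] $\sum t_\lambda\dim\Gamma_\lambda<\infty$.
\end{enumerate}
In this case the convergence is absolute. In particular, the Sobolev condition $\sum(1+\lambda_1)^{2s}\|\phi_\lambda\|_D^2<\infty$ implies convergence if and only if $s>(n-1)/2$.
\end{koro}

\begin{proof}
By Schur orthogonality, evaluation at $K$ has norm $(\dim\Gamma_\lambda)^{1/2}\|\phi\|_K/\|\phi\|_D$ on $(\Gamma_\lambda,\|\cdot\|_D)$, where $\phi$ is any non-zero element. This is at most $c_nV_i(K)(\dim\Gamma_\lambda)^{1/2}$, and it equals $(\dim\Gamma_\lambda)^{1/2}$ for $K=D$. So (b) implies absolute convergence, by the Cauchy--Schwarz inequality.

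If (b) fails, choose $x_\lambda\geq0$ with $\sum t_\lambda^{-1}x_\lambda^2<\infty$ and $\sum x_\lambda(\dim\Gamma_\lambda)^{1/2}=\infty$. Choose $\phi_\lambda$ with $\|\phi_\lambda\|_D=x_\lambda$ and $\phi_\lambda(D)=x_\lambda(\dim\Gamma_\lambda)^{1/2}$. Then the series diverges at $D$. The last statement follows from $\dim\Gamma_\lambda\approx(1+\lambda_1)^{n-2}$.
\end{proof}

\section{Bivaluations}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{unif}, each series in the statement converges uniformly on bounded sets. Its sum has the listed properties and satisfies the asserted inequality, since $\varphi(D,D)=\sum a_\lambda$.

Conversely, let $\varphi$ be given. As for any positive definite kernel, there are a Hilbert space $\mathcal{H}$ and a map $\Phi:\K\to\mathcal{H}$, whose values span a dense subspace, such that
\[\varphi(K,L)=\langle\Phi(K),\Phi(L)\rangle.\]
A linear relation among values of $\Phi$ holds as soon as it holds after pairing with every $\Phi(L)$. Thus $\Phi$ is a translation invariant valuation of degree $i$. It is continuous, because
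\[|\Phi(K)-\Phi(L)|^2=\varphi(K,K)-2\re\varphi(K,L)+\varphi(L,L).\]
By the invariance of $\varphi$, the rule $\vartheta\Phi(K)=\Phi(\vartheta K)$ defines a strongly continuous unitary representation on $\mathcal{H}$. Theorem $1'$ gives the desired expansion, with $a_\lambda=\|J_\lambda\|^2$.
\end{proof}

\section{Applications to geometric inequalities}

We conclude with the inequality for area measures and with the counterexample in $L^p$.

\begin{proof}[Proof of Theorem \ref{thm3}]
The upper bound is Proposition \ref{upper} for $A=Y\cdot\mathrm{Id}$, where $Y$ runs through the spherical harmonics of degree $m$.

For the lower bound, take $l=0$ in Section 5. Then $\phi_m(K)=\binom{n-1}i\int(z\cdot u)^m\,dS_i(K,u)$, and Schur orthogonality gives
\[\|\phi_m\|_D^2\approx\|\pi_mS_i(D,\cdot)\|_2^2\;m^{-(n-2)/2}\,m^{-(n-2)}.\]
Lemma \ref{lower} now shows that $\|\pi_mS_i(D,\cdot)\|_2^2\gtrsim m^{i-1}$ for large $m$.
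\end{proof}

For $i=1$, Theorem \ref{thm3} states that $\|\pi_mh_K\|_2\lesssim m^{-2}V_1(K)$ for all convex bodies $K$ and all $m\geq2$.

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $\mathcal{E}$ be the space of smooth even functions on $S^{n-1}$ with mean zero. For $f\in\mathcal{E}$ define $\phi\in\Val_1$ by $\phi(L)=\int fh_L\,du$, and put
\[\mathsf{C}f(y)=\int f(u)\,|u\cdot y|\,du,\qquad\mathsf{T}f(y)=\int f(u)\,(u\cdot y-\tfrac12)_+\,du.\]
Then $\phi(\vartheta K)=\mathsf{T}f(\vartheta e_n)$. Since $f$ is even and $D+(-D)$ is a zonoid, we have $\phi(\vartheta D)=\int\mathsf{C}f(\vartheta v)\,d\mu(v)$ for a fixed finite measure $\mu$. It is therefore enough to disprove the inequality
\begin{equation}\label{Lp}
\|\mathsf{T}f\|_p\leq c\,\|\mathsf{C}f\|_p,\qquad f\in\mathcal{E}.
\end{equation}
Both operators are multiplier transforms with real multipliers, and the cosine transform $\mathsf{C}$ is a bijection of $\mathcal{E}$ (see \cite{Groemer}). Thus $\mathsf{T}\mathsf{C}^{-1}$ is symmetric on $\mathcal{E}$. The projection onto even functions with mean zero is bounded in every $L^p$. Hence \eqref{Lp} implies the same inequality for the conjugate exponent, and we may assume that $p<2$.

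Fix a smooth even function $g$, supported in $[-1,1]$ and positive on $(\frac12,1)$, whose moments of order less than $2n$ vanish. Write $u=(\sqrt{1-t^2}\,\sigma,t)$ with $\sigma\in S^{n-2}$. For large $R$, define $f\in\mathcal{E}$ by $f(u)\,du=g(Rt)\,dt\,d\sigma$. Let $\theta\in[0,\pi/2]$ be the angle between $y$ and $e_n$. Then $\mathsf{C}f(y)=\int g(Rt)F(t)\,dt$, where
\[F(t)=\int_{S^{n-2}}\big|t\cos\theta+\sqrt{1-t^2}\,\sigma_1\sin\theta\big|\,d\sigma.\]
The function $s\mapsto\int|s+\sigma_1|\,d\sigma$ is smooth on $(-1,1)$. So $|F^{(j)}(t)|\lesssim_j\theta^{1-j}$ if $|t|\leq1/R$ and $\sin\theta\geq4/R$. For the remaining $\theta$ we have $F(t)\lesssim1/R$ on $|t|\leq1/R$. Taylor's formula gives $|\mathsf{C}f(y)|\lesssim R^{-2}(1+R\theta)^{1-2n}$. Hence
\[\|\mathsf{C}f\|_p\lesssim R^{-2-(n-1)/p}.\]

On the other hand, the minimum of $t$ on the cap $\{u\cdot y\geq\frac12\}$ is $\cos(\theta+\pi/3)$ for $\theta\leq\pi/2$. Consider those $y$ for which this number lies in $[\frac1{2R},\frac5{8R}]$. They form a set of measure $\approx1/R$, and for them the integrand of $\mathsf{T}f(y)$ is non-negative. It is $\gtrsim1/R$ for $t\in[\frac3{4R},\frac7{8R}]$ and $\sigma$ in a cap of radius $\approx R^{-1/2}$. Therefore
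\[\|\mathsf{T}f\|_p\gtrsim R^{-2-(n-2)/2-1/p}.\]
The quotient of the two norms is $\gtrsim R^{(n-2)(1/p-1/2)}$, which contradicts \eqref{Lp}.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{Alesker} S. Alesker, \emph{Theory of valuations on manifolds. I. Linear spaces}, Israel J. Math. {\bf 156} (2006), 311--339.

\bibitem{ABS} S. Alesker, A. Bernig and F.E. Schuster, \emph{Harmonic analysis of translation invariant valuations}, Geom. Funct. Anal. {\bf 21} (2011), 751--773.

\bibitem{BS} L.J. Billera and B. Sturmfels, \emph{Fiber polytopes}, Ann. of Math. (2) {\bf 135} (1992), 527--549.

\bibitem{BDS} K.J. B\"or\"oczky, M. Domokos and G. Solanes, \emph{Dimension of the space of unitary equivariant translation invariant tensor valuations}, J. Funct. Anal. {\bf 280} (2021), 108862.

\bibitem{BHI} L. Brandolini, S. Hofmann and A. Iosevich, \emph{Sharp rate of average decay of the Fourier transform of a bounded set}, Geom. Funct. Anal. {\bf 13} (2003), 671--680.

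\bibitem{BHO} L. Brauner, G.C. Hofst\"atter and O. Ortega-Moreno, \emph{Lefschetz operators on convex valuations}, arXiv:2402.14731.

\bibitem{Groemer} H. Groemer, \emph{Geometric applications of Fourier series and spherical harmonics}, Cambridge University Press, Cambridge, 1996.

\bibitem{Klain} D.A. Klain, \emph{A short proof of Hadwiger's characterization theorem}, Mathematika {\bf 42} (1995), 329--339.

\bibitem{KR} D.A. Klain and G.-C. Rota, \emph{Introduction to geometric probability}, Cambridge University Press, Cambridge, 1997.

\bibitem{Knoerr} J. Knoerr, \emph{Rigid motion invariant valuations on polytopes}, arXiv:2608.19110.

\bibitem{KW} J. Kotrbat\'y and T. Wannerer, \emph{From harmonic analysis of translation-invariant valuations to geometric inequalities for convex bodies}, Geom. Funct. Anal. {\bf 33} (2023), 541--592.

\bibitem{MM} L. Mathis and C. Meroni, \emph{Fiber convex bodies}, arXiv:2105.12406.

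\bibitem{McM77} P. McMullen, \emph{Valuations and Euler-type relations on certain classes of convex polytopes}, Proc. London Math. Soc. {\bf 35} (1977), 113--135.

\bibitem{McM80} P. McMullen, \emph{Continuous translation-invariant valuations on the space of compact convex sets}, Arch. Math. {\bf 34} (1980), 377--384.

\bibitem{Morawetz} C.S. Morawetz, \emph{Time decay for the nonlinear Klein--Gordon equation}, Proc. Roy. Soc. Ser. A {\bf 306} (1968), 291--296.

\bibitem{PW} L. Parapatits and T. Wannerer, \emph{On the inverse Klain map}, Duke Math. J. {\bf 162} (2013), 1895--1922.

\bibitem{Schneider} R. Schneider, \emph{Simple valuations on convex bodies}, Mathematika {\bf 43} (1996), 32--39.

\bibitem{Schoenberg} I.J. Schoenberg, \emph{Positive definite functions on spheres}, Duke Math. J. {\bf 9} (1942), 96--108.

\bibitem{SW} F.E. Schuster and T. Wannerer, \emph{Minkowski valuations and generalized valuations}, J. Eur. Math. Soc. {\bf 20} (2018), 1851--1884.

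\bibitem{Zelditch} S. Zelditch, \emph{Kuznecov sum formulae and Szeg\H{o} limit formulae on manifolds}, Comm. Partial Differential Equations {\bf 17} (1992), 221--260.

\bibitem{Zworski} M. Zworski, \emph{Semiclassical analysis}, Graduate Studies in Mathematics {\bf 138}, American Mathematical Society, Providence, RI, 2012.

\end{thebibliography}
\end{document}
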